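\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Zint}[1]{\left\llbracket#1\right\rrbracket}
\DeclareMathOperator{\ev}{ev}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\title[Optimal height bounds for fractions]{Optimal bounds on the
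  heights of rational fractions from their values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We bound the Weil height of a univariate rational fraction~$F$ of
  degree~$d$ over a number field using its values at any
  number~$N>2d$ of points. If these values have height at most~$H$,
  then $h(F)$ is at most $\frac{N}{N-2d}H$, up to an explicit term
  that depends neither on~$H$ nor on the field. This answers a
  question of Kieffer, whose bound required at least~$d^3H$ points.
  We prove that the factor~$\frac{N}{N-2d}$ is optimal for every set
  of evaluation points.
\end{abstract}

\subjclass[2020]{11C08, 11G50}
\keywords{Heights, rational fractions, interpolation}

\maketitle

\section{Introduction}

Consider a rational fraction $F=P/Q$ over~$\Q$, written so that~$P$
and~$Q$ have no common factor in~$\Z[X]$. Its \emph{height}~$h(F)$ is
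the logarithm of the largest absolute value of a coefficient of~$P$
or~$Q$. The definition extends to number fields (see
\S\ref{sec:heights}). We say that~$F$ has \emph{type}~$(m,n)$ if
$\deg P\leq m$ and $\deg Q\leq n$, and \emph{exact type}~$(m,n)$ if
both are equalities. Thus the fractions of degree at most~$d$ are
those of type~$(d,d)$, and their values satisfy
\begin{equation}
  \label{eq:easy}
  h(F(x))\leq h(F)+d\,h(x)+\log(d+1).
\end{equation}
We put $h(\infty)=0$, so that poles are allowed as evaluation points.

Our subject is the converse problem of bounding~$h(F)$ when many
values of~$F$ have height at most~$H$. It arises in the study of
modular polynomials and modular equations, whose values are easier to
estimate than their coefficients~\cite{BS,EK,KiefferPEL}.

The problem was studied by Kieffer~\cite{Kieffer}, for evaluation
points in an interval $\Zint{A,B}\subset\Z$. Write $D=B-A$ and
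$M=\max\{\abs{A},\abs{B}\}$. For a polynomial of degree~$d$ and~$N>d$
points, he obtains a bound with main term $\frac{N}{N-d}H$
\cite[Thm.~1.1]{Kieffer}. For a fraction of degree at most~$d$ over a
number field~$L$ of degree~$d_L$, his main result
\cite[Thm.~1.2]{Kieffer} is
\begin{equation}
  \label{eq:kieffer}
  h(F)\leq H+C_L\,\eta d\log(\eta dH)+d\log(2M)+\log(d+1).
\end{equation}
It requires $H\geq\max\{4,\log(2M)\}$ and at least~$D/\eta$ evaluation
points, where $\eta\geq 1$ and $D/\eta\geq\max\{d^3H,4dd_L\}$. The
constant~$C_L$ depends on the degree and discriminant of~$L$, with
$C_\Q=960$. Kieffer asks whether~$O(d)$ points suffice for an
efficient bound. We know of no later improvement
of~\eqref{eq:kieffer}.

\subsection{Upper bounds.}
We answer this question positively. Our bound applies as soon as
there are enough points to determine~$F$.

\newcommand{\mainstatement}{Let~$L$ be a number field, and let
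  $F\in L(X)$ be of type~$(m,n)$, with $d=\max\{m,n\}\geq 1$.
  Let~$S$ be a set of $N>m+n$ integers in~$\Zint{A,B}$. Put $D=B-A$,
  $M=\max\{\abs{A},\abs{B}\}$ and $\lambda=(D+1)/N$. If the average
  of~$h(F(x))$ over $x\in S$ is at most~$H$, then
  \begin{displaymath}
    h(F)\leq \frac{N}{N-m-n}\,(H+E)+d\log(2M),
  \end{displaymath}
  where
  $E=\min\bigl\{d\log 4+(\lambda-1)d\log(4D),\ N\log(e\lambda)\bigr\}$.}

\begin{thm}
  \label{thm:main}
  \mainstatement
\end{thm}

For example, if~$F$ has degree at most~$d$, then any~$4d$ integers
in~$\Zint{-M,M}$ give
\begin{displaymath}
  h(F)\leq 2H+9d\log(2M),
\end{displaymath}
and any $N>2d$ consecutive integers give
\begin{equation}
  \label{eq:consecutive}
  h(F)\leq \frac{N}{N-2d}\,(H+d\log 4)+d\log(2M).
\end{equation}

Taking about $\max\{4d,H\}$ points, we recover~\eqref{eq:kieffer}
under weaker hypotheses, with $C_L=18$ for every number field.

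\begin{cor}
  \label{cor:dense}
  Let~$F$ be a fraction of degree at most~$d\geq 1$ over a number
  field, let $\eta\geq 1$, and let $S\subset\Zint{A,B}$, with~$D$
  and~$M$ as above. Suppose that $h(F(x))\leq H$ for all $x\in S$,
  and that $\#S\geq\max\{D/\eta,\,4d,\,H\}$. Then
  \begin{displaymath}
    h(F)\leq H+7d+4\eta d\log\bigl(8\eta(H+4d)\bigr)+d\log(2M).
  \end{displaymath}
  If $H\geq 4$, this is at most $H+18\,\eta d\log(\eta dH)+d\log(2M)$.
\end{cor}

Likewise, we can sharpen \cite[Cor.~1.3]{Kieffer} and extend it
from~$\Q$ to all number fields.

\begin{cor}
  \label{cor:growth}
  Let~$F$ be a fraction of degree at most~$d\geq 1$ over a number
  field, let $c\geq 1$, and let $\Sigma\subset\Z$ be finite. If
  $h(F(x))\leq c\max\{1,d\log d+d\,h(x)\}$ for all
  $x\in\Z\setminus\Sigma$, then
  \begin{displaymath}
    h(F)\leq (4c+9)\,d\log(4d+\#\Sigma).
  \end{displaymath}
\end{cor}

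The same main term holds for arbitrary algebraic evaluation points, a
case set aside in \cite[Rem.~3.3]{Kieffer}.

\begin{thm}
  \label{thm:algebraic}
  Let $F\in\Qbar(X)$ be of type~$(m,n)$, with $d=\max\{m,n\}\geq 1$,
  and let $S\subset\Qbar$ have $N>m+n$ elements. If the averages
  of~$h(F(x))$ and of~$h(x)$ over $x\in S$ are at most~$H$ and~$H'$
  respectively, then
  \begin{displaymath}
    h(F)\leq \frac{N}{N-m-n}
    \Bigl(H+(N-1)H'+\tfrac12\log(2N)\Bigr)+d\log 2.
  \end{displaymath}
\end{thm}

The proof of~\eqref{eq:kieffer} in~\cite{Kieffer} uses the resultant
of~$P$ and~$Q$ to control the common factors of~$P(x)$ and~$Q(x)$.
Related archimedean estimates, comparing a resultant with a product of
values at several points, appear in the work of
Roy~\cite[\S3]{Roy}. We work instead with the linear system of Cauchy
interpolation~\cite[\S5.8]{GG}, allowing the unknown polynomials to
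have larger degrees than~$P$ and~$Q$. Its solutions are the multiples
$(WP,WQ)$ with $\deg W<N-m-n$. This space has height about
$(N-m-n)\,h(F)$, and it is cut out by~$N$ equations of height
about~$H$. The idea of studying a space of polynomial multiples
through its height goes back to Bombieri and Vaaler~\cite{BV}.

\subsection{Optimality.}
Fix~$S$, $m$ and~$n$, and let~$h(F)$ tend to infinity.
By~\eqref{eq:easy} and Theorem~\ref{thm:algebraic}, every limit
point~$(\theta_x)$ of the tuple of ratios $h(F(x))/h(F)$ satisfies
\begin{equation}
  \label{eq:polytope}
  0\leq\theta_x\leq 1\quad(x\in S),\qquad
  \sum_{x\in S}\theta_x\geq N-m-n.
\end{equation}
We prove that there is no other constraint.

\newcommand{\sharpstatement}{Let $m,n\geq 0$ with $m+n\geq 1$, let
  $S\subset\Qbar$ have $N>m+n$ elements, and let
  $(\theta_x)_{x\in S}$ be rational numbers
  satisfying~\eqref{eq:polytope}. Then there are a number field~$L$
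  and a sequence of fractions $F_t\in L(X)$ of exact type~$(m,n)$,
  without poles in~$S$, such that $h(F_t)\to\infty$ and
  \begin{displaymath}
    h(F_t(x))=\theta_x\,h(F_t)+O(1)\qquad\text{for all }x\in S.
  \end{displaymath}}

\begin{thm}
  \label{thm:sharp}
  \sharpstatement
\end{thm}

Choosing $\theta_x=(N-m-n)/N$, we see that the factor $N/(N-m-n)$
cannot be lowered for any set~$S$. This remains true if one assumes
that \emph{every} value has height at most~$H$, and if the error term
is allowed to depend on~$L$.

We also give examples over~$\Q$. They show that the factor is optimal
over~$\Q$, for every $S\subset\Z$, when~$H$ bounds the average height
of the values. When~$H$ bounds each of them and $m=n=d$, they show
that it is optimal over~$\Q$, for suitable sets $S\subset\Z$, if
$N=2d+1$ or if $N\geq 2d^2$ is a multiple of~$2d$. For~$N$ consecutive
integers, the best factor over~$\Q$ in this second sense lies between
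$1+\frac{2d}{N-1}$ and $1+\frac{2d}{N-2d}$. We do not know whether one
can always take $L=\Q$ in Theorem~\ref{thm:sharp} when $S\subset\Q$.
Finally, both secondary terms in~\eqref{eq:consecutive} are needed:
the coefficient of~$d\log M$ cannot be lowered, and $d\log 4$ cannot
be replaced by~$o(d)$.

\subsection*{Organization of the paper.}
Section~\ref{sec:heights} collects standard facts on heights.
Section~\ref{sec:prep} contains local estimates and bounds for the
heights of Vandermonde matrices. The upper bounds are proved in
Section~\ref{sec:upper}, and Theorem~\ref{thm:sharp} in
Section~\ref{sec:sharp}. The examples over~$\Q$ are in
Section~\ref{sec:examples}.

\section{Heights of fractions and subspaces}
\label{sec:heights}

Let~$L$ be a number field. For each place~$v$ of~$L$, we
choose~$\abs{\cdot}_v$ to extend the usual real or $p$-adic absolute
value of~$\Q$, and we put $n_v=[L_v:\Q_v]/[L:\Q]$. The weights~$n_v$
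of the archimedean places add up to~$1$. We extend~$\abs{\cdot}_v$ to
an algebraic closure~$\overline{L_v}$ of~$L_v$.

If~$a$ is a vector over~$\overline{L_v}$, then~$\abs{a}_v$ denotes the
largest absolute value of its coordinates. We write~$\norm{a}_v$ for
the Euclidean norm if~$v$ is archimedean, and put
$\norm{a}_v=\abs{a}_v$ otherwise. Polynomials are identified with
their vectors of coefficients. An exterior product
$a_1\wedge\cdots\wedge a_s$ is identified with the vector of maximal
minors of the matrix with rows~$a_i$.

\begin{defn}
  \begin{enumerate}
  \item The height of a finite set $S\subset L$ is
    \begin{displaymath}
      h(S)=\sum_v n_v\log\rho_v(S),\quad\text{where }
      \rho_v(S)=\max\bigl\{1,\max_{x\in S}\abs{x}_v\bigr\}.
    \end{displaymath}
    For $x\in L$, we put $h(x)=h(\{x\})$.
  \item If $F=P/Q$ with $P,Q\in L[X]$ coprime, then
    \begin{displaymath}
      h(F)=\sum_v n_v\log\max\{\abs{P}_v,\abs{Q}_v\}.
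    \end{displaymath}
  \item If $\cA\subset L^r$ is a subspace with basis
    $a_1,\ldots,a_s$, then
    \begin{displaymath}
      h(\cA)=\sum_v n_v\log\norm{a_1\wedge\cdots\wedge a_s}_v.
    \end{displaymath}
    The zero subspace has height~$0$.
  \end{enumerate}
\end{defn}

These heights are nonnegative, independent of the choices made, and
invariant under finite extensions of~$L$. The height of the line
spanned by a nonzero vector of~$\Z^r$ is at most the logarithm of its
Euclidean norm.

At every place we have
\begin{equation}
  \label{eq:fischer}
  \norm{a_1\wedge\cdots\wedge a_{s+t}}_v\leq
  \norm{a_1\wedge\cdots\wedge a_s}_v
  \norm{a_{s+1}\wedge\cdots\wedge a_{s+t}}_v.
\end{equation}
This is Fischer's inequality for Gram determinants if~$v$ is
archimedean, and follows from Laplace expansion otherwise. We also use
the following results of Schmidt and Struppeck--Vaaler
\cite{Schmidt,SV}; see \cite[\S2.8]{BG}. For subspaces
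$\cA,\cB\subset L^r$, we have
\begin{equation}
  \label{eq:subspaces}
  h(\cA^\perp)=h(\cA),\qquad
  h(\cA\cap\cB)+h(\cA+\cB)\leq h(\cA)+h(\cB),
\end{equation}
where~$\cA^\perp$ is taken for the standard bilinear form. In
particular, each of $\cA\cap\cB$, $\cA+\cB$ and $\cA\times\cB$ has
height at most $h(\cA)+h(\cB)$.

The Mahler measure at~$v$ of a nonzero polynomial
$R=c\prod_j(X-\alpha_j)$ is
\begin{displaymath}
  \mu_v(R)=\abs{c}_v\prod_j\max\{1,\abs{\alpha_j}_v\}.
\end{displaymath}
If~$v$ is nonarchimedean, then $\abs{R}_v=\mu_v(R)$ by Gauss's lemma.
If~$v$ is archimedean, expanding the product gives
$\abs{R}_v\leq 2^{\deg R}\mu_v(R)$. Hence a nonzero fraction $F=P/Q$
of degree at most~$d$, in lowest terms, satisfies
\begin{equation}
  \label{eq:mahler}
  \sum_v n_v\log\max\{\mu_v(P),\mu_v(Q)\}\geq h(F)-d\log 2.
\end{equation}

\section{Preparations for the upper bounds}
\label{sec:prep}

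Let $S\subset L$ be a set with~$N$ elements. For a polynomial~$R$,
write $\ev(R)=(R(x))_{x\in S}$. For $1\leq j\leq N$, define
\begin{displaymath}
  \cP_j=\{\ev(R): R\in L[X],\ \deg R<j\}\subset L^S,
  \qquad \delta_j(S)=h(\cP_j).
\end{displaymath}
The space~$\cP_j$ has dimension~$j$, and its height is computed from
\begin{displaymath}
  w_j=\ev(1)\wedge\ev(X)\wedge\cdots\wedge\ev(X^{j-1}).
\end{displaymath}
The coordinates of~$w_j$ are the Vandermonde determinants of the
subsets of~$S$ with~$j$ elements.

We first bound from below the volume spanned by the multiples of a
polynomial. The following lemma, which uses the classical reflection
of roots in a circle, reduces this to the monic case.

\begin{lem}
  \label{lem:reflect}
  Let~$v$ be a place of~$L$, let $\rho\geq 1$, and let $R\in L[X]$ be
  nonzero of degree at most~$d$. There is a monic polynomial
  $R^*\in\overline{L_v}[X]$ of degree exactly~$d$ such that
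  \begin{displaymath}
    \abs{R(x)}_v\geq\mu_v(R)\,\rho^{-d}\abs{R^*(x)}_v
    \qquad\text{whenever }\abs{x}_v\leq\rho.
  \end{displaymath}
\end{lem}

\begin{proof}
  For each root~$\alpha$ of~$R$, we find~$\alpha^*$ such that
  \begin{displaymath}
    \abs{x-\alpha}_v\geq\rho^{-1}\max\{1,\abs{\alpha}_v\}
    \abs{x-\alpha^*}_v \qquad\text{whenever }\abs{x}_v\leq\rho.
  \end{displaymath}
  If $\abs{\alpha}_v\leq\rho$, take $\alpha^*=\alpha$. If
  $\abs{\alpha}_v>\rho$ and~$v$ is nonarchimedean, take $\alpha^*=0$.
  If $\abs{\alpha}_v>\rho$ and~$v$ is archimedean, take
  $\alpha^*=\rho^2/\overline{\alpha}$, and use the identity
  \begin{displaymath}
    \rho^2\abs{x-\alpha}^2-\abs{\overline{\alpha}x-\rho^2}^2
    =(\rho^2-\abs{x}^2)(\abs{\alpha}^2-\rho^2).
  \end{displaymath}
  Since also $1\geq\rho^{-1}\abs{x}_v$, the polynomial
  $R^*=X^{d-\deg R}\prod_\alpha(X-\alpha^*)$ is suitable, the roots
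  being counted with multiplicity.
\end{proof}

\begin{lem}
  \label{lem:multiples}
  Let~$v$ be a place of~$L$, let $k,d\geq 1$, and let $R\in L[X]$ be
  nonzero of degree at most~$d$.
  \begin{enumerate}
  \item If $k+d\leq N$, then
    \begin{displaymath}
      \norm{\ev(R)\wedge\cdots\wedge\ev(X^{k-1}R)}_v\geq
      \Bigl(\frac{\mu_v(R)}{\rho_v(S)^d}\Bigr)^{k}\,
      \frac{\norm{w_{k+d}}_v}{\norm{w_d}_v}.
    \end{displaymath}
  \item The vectors of coefficients satisfy
    $\norm{R\wedge\cdots\wedge X^{k-1}R}_v\geq\mu_v(R)^k$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (1) Denote the exterior product by~$\omega(R)$. Its coordinate
  indexed by a subset $I\subset S$ with~$k$ elements is
  $\prod_{x\in I}R(x)$ times the Vandermonde determinant of~$I$.
  Applying Lemma~\ref{lem:reflect} with $\rho=\rho_v(S)$, and
  comparing coordinates, we get
  \begin{displaymath}
    \norm{\omega(R)}_v\geq
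    \bigl(\mu_v(R)\rho^{-d}\bigr)^k\norm{\omega(R^*)}_v.
  \end{displaymath}
  The polynomials $1,\ldots,X^{d-1},R^*,\ldots,X^{k-1}R^*$ are monic
  of degrees $0,\ldots,k+d-1$. Therefore
  $w_{k+d}=w_d\wedge\omega(R^*)$, and~\eqref{eq:fischer} gives
  $\norm{\omega(R^*)}_v\geq\norm{w_{k+d}}_v/\norm{w_d}_v$.

  (2) If~$v$ is nonarchimedean, scale~$R$ so that $\abs{R}_v=1$. The
  reductions of the~$X^iR$ are linearly independent over the residue
  field, so one of the maximal minors is a unit.

  If~$v$ is archimedean, the square of the norm is the determinant of
  the Gram matrix~$\Gamma(R)$ of $R,\ldots,X^{k-1}R$ in~$L^2$ of the
  unit circle, for the Haar probability measure. By
  Lemma~\ref{lem:reflect} with $\rho=1$, the matrix
  $\Gamma(R)-\mu_v(R)^2\,\Gamma(R^*)$ is positive semidefinite. Hence
  $\det\Gamma(R)\geq\mu_v(R)^{2k}\det\Gamma(R^*)$. As~$R^*$ is monic,
  one coordinate of $R^*\wedge\cdots\wedge X^{k-1}R^*$ is~$1$, so
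  $\det\Gamma(R^*)\geq 1$.
\end{proof}

Next we estimate the heights~$\delta_j(S)$ for sets of integers.

\begin{lem}
  \label{lem:vandermonde}
  Let $S\subset\Zint{A,B}$ have~$N$ elements, let $1\leq d\leq N-1$,
  and define $D$, $\lambda$ and~$E$ as in Theorem~\ref{thm:main}. Then
  \begin{displaymath}
    \delta_d(S)+\delta_{N-d}(S)+\frac N2\log 2\leq NE.
  \end{displaymath}
\end{lem}

\begin{proof}
  Let $x_1<\cdots<x_N$ be the elements of~$S$, and let
  $g=(\lambda-1)N$ be the number of integers of~$\Zint{A,B}$
  outside~$S$.

  Fix $1\leq j\leq N-1$. We construct a basis of~$\cP_j^\perp$ from
  finite differences. For $1\leq i\leq N-j$, put $\ell=x_{i+j}-x_i$
  and $Y=\Zint{x_i,x_{i+j}}\setminus S$, so that $\#Y=\ell-j\leq g$.
  Define $u_i\in\Z^S$ by
  \begin{displaymath}
    u_i(x)=(-1)^{x-x_i}\binom{\ell}{x-x_i}\prod_{y\in Y}(x-y)
    \qquad\text{if }x_i\leq x\leq x_{i+j},
  \end{displaymath}
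  and $u_i(x)=0$ otherwise. If $\deg R<j$, then
  $R\prod_{y\in Y}(X-y)$ has degree less than~$\ell$, so its $\ell$-th
  finite difference is zero. As this polynomial vanishes on~$Y$, we
  obtain $u_i\in\cP_j^\perp$. The first nonzero coordinate of~$u_i$ is
  at~$x_i$, so the~$u_i$ form a basis of~$\cP_j^\perp$. The Euclidean
  norm of~$u_i$ is at most
  \begin{displaymath}
    D^{\#Y}\binom{2\ell}{\ell}^{1/2}\leq D^{\#Y}2^{\ell-1/2}
    \leq 2^{j-1/2}(2D)^g.
  \end{displaymath}
  By~\eqref{eq:subspaces}, it follows that
  \begin{equation}
    \label{eq:delta}
    \delta_j(S)\leq (N-j)\bigl((j-\tfrac12)\log 2+g\log(2D)\bigr).
  \end{equation}

  We use this as it stands for $j=N-d$. For $j=d$, observe that
  enlarging~$S$ only adds coordinates to~$w_d$.
  Applying~\eqref{eq:delta} to the whole interval, we find
  \begin{displaymath}
    \delta_d(S)\leq\delta_d(\Zint{A,B})
    \leq (N+g-d)(d-\tfrac12)\log 2.
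  \end{displaymath}
  Adding the two estimates gives
  \begin{displaymath}
    \delta_d(S)+\delta_{N-d}(S)+\frac N2\log 2
    \leq d(N-d)\log 4+dg\log(4D).
  \end{displaymath}
  This is at most~$N$ times the first quantity in the definition
  of~$E$.

  For the second quantity, we use the basis of~$\cP_j$ formed by the
  integer vectors $\ev\binom{X-A}{i-1}$ for $1\leq i\leq j$. The
  Euclidean norm of the $i$-th one is at most
  \begin{displaymath}
    \sum_{y=0}^D\binom{y}{i-1}=\binom{D+1}{i}
    \leq\lambda^i\,\frac{N^i}{i!}
    \leq\lambda^N\frac{N^N}{N!}\leq\frac{(e\lambda)^N}{2}.
  \end{displaymath}
  The last step holds because two terms of the exponential series
  for~$e^N$ are equal to~$N^N/N!$. Thus
  $\delta_j(S)\leq j\bigl(N\log(e\lambda)-\log 2\bigr)$, and we add
  these bounds for $j=d$ and $j=N-d$.
\end{proof}

\section{Upper bounds on the heights of fractions}
\label{sec:upper}

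We begin by solving the linear system described in the introduction.

\begin{lem}
  \label{lem:system}
  Let~$P,Q$ be coprime polynomials of degrees~$m,n$ over a field, and
  let~$S$ be a set of $N>m+n$ elements of this field. The pairs of
  polynomials~$(U,V)$ such that $\deg U<N-n$, $\deg V<N-m$ and
  \begin{displaymath}
    Q(x)U(x)=P(x)V(x)\qquad\text{for all }x\in S
  \end{displaymath}
  are exactly the pairs $(WP,WQ)$ with $\deg W<N-m-n$.
\end{lem}

\begin{proof}
  For such a pair, $QU-PV$ has degree less than~$N$ and vanishes
  on~$S$, so it is zero. Coprimality gives $(U,V)=(WP,WQ)$, and the
  bound on~$\deg W$ follows. The converse is clear.
\end{proof}

The next inequality is the central step. It holds for any set of
evaluation points.

\begin{prop}
  \label{prop:general}
  Let $F\in L(X)$ be of exact type~$(m,n)$, with
  $d=\max\{m,n\}\geq 1$. Let $S\subset L$ have~$N$ elements, and
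  assume that $k=N-m-n\geq 1$. Then
  \begin{multline*}
    k\bigl(h(F)-d\,h(S)-d\log 2\bigr)\\
    \leq\sum_{x\in S}h(F(x))+\delta_d(S)+\delta_{N-d}(S)
    +\frac N2\log 2.
  \end{multline*}
\end{prop}

\begin{proof}
  Write $F=P/Q$ in lowest terms. Let $\cW\subset L^S\times L^S$ be
  spanned by the vectors
  \begin{displaymath}
    b_i=\bigl(\ev(X^iP),\ev(X^iQ)\bigr),\qquad 0\leq i<k.
  \end{displaymath}
  They are linearly independent, since~$\ev$ is injective on
  polynomials of degree less than~$N$. We estimate~$h(\cW)$ in two
  ways.

  For $x\in S$, let~$\Lambda_x$ be the line spanned by
  $(P(x)\mathbf{1}_x,Q(x)\mathbf{1}_x)$, where
  $(\mathbf{1}_x)_{x\in S}$ is the standard basis of~$L^S$. Then
  $h(\Lambda_x)\leq h(F(x))+\frac12\log 2$. Lemma~\ref{lem:system}
  says that
  \begin{displaymath}
    \cW=(\cP_{N-n}\times\cP_{N-m})\cap\sum_{x\in S}\Lambda_x.
  \end{displaymath}
  The integers $N-n$ and $N-m$ are $N-d$ and $k+d$ in some order.
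  Hence~\eqref{eq:subspaces} gives
  \begin{equation}
    \label{eq:W-upper}
    h(\cW)\leq\delta_{N-d}(S)+\delta_{k+d}(S)
    +\sum_{x\in S}h(F(x))+\frac N2\log 2.
  \end{equation}

  On the other hand, the coordinates of
  $b_0\wedge\cdots\wedge b_{k-1}$ include those of
  $\ev(R)\wedge\cdots\wedge\ev(X^{k-1}R)$, both for $R=P$ and for
  $R=Q$. By Lemma~\ref{lem:multiples}(1), at every place~$v$,
  \begin{displaymath}
    \norm{b_0\wedge\cdots\wedge b_{k-1}}_v\geq
    \Bigl(\frac{\max\{\mu_v(P),\mu_v(Q)\}}{\rho_v(S)^d}\Bigr)^k\,
    \frac{\norm{w_{k+d}}_v}{\norm{w_d}_v}.
  \end{displaymath}
  We add the logarithms with weights~$n_v$ and use~\eqref{eq:mahler}:
  \begin{equation}
    \label{eq:W-lower}
    h(\cW)\geq k\bigl(h(F)-d\log 2-d\,h(S)\bigr)
    +\delta_{k+d}(S)-\delta_d(S).
  \end{equation}
  Comparing~\eqref{eq:W-upper} with~\eqref{eq:W-lower}, the
  term~$\delta_{k+d}(S)$ cancels and the result follows.
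\end{proof}

We can now prove Theorem~\ref{thm:main}, which we state again.

\begin{thm}
  \mainstatement
\end{thm}

\begin{proof}
  If~$F$ is constant, then $h(F)\leq H$. Otherwise we may assume
  that~$F$ has exact type~$(m,n)$, because the claimed bound is
  nondecreasing in~$m$ and~$n$. Since $h(S)\leq\log M$,
  Proposition~\ref{prop:general} and Lemma~\ref{lem:vandermonde} give
  \begin{displaymath}
    (N-m-n)\bigl(h(F)-d\log(2M)\bigr)\leq NH+NE.\qedhere
  \end{displaymath}
\end{proof}

For arbitrary algebraic points, we represent polynomials by their
coefficients instead of their values.

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
  As above, we may assume that $F=P/Q$ is nonconstant, of exact
  type~$(m,n)$ and in lowest terms. Choose a number field~$L$
  containing~$S$ and the coefficients of~$P$ and~$Q$. Put $k=N-m-n$,
  and let $\cW\subset L^{N-n}\times L^{N-m}$ be the space of pairs
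  $(WP,WQ)$ with $\deg W<k$. Lemma~\ref{lem:multiples}(2), applied
  to~$P$ and~$Q$, and~\eqref{eq:mahler} give
  \begin{displaymath}
    h(\cW)\geq k\bigl(h(F)-d\log 2\bigr).
  \end{displaymath}
  By Lemma~\ref{lem:system}, the space~$\cW^\perp$ is spanned by the
  vectors
  \begin{displaymath}
    \Bigl(\bigl(Q(x)x^j\bigr)_{0\leq j<N-n},\
    \bigl(-P(x)x^j\bigr)_{0\leq j<N-m}\Bigr),\qquad x\in S.
  \end{displaymath}
  The vector attached to~$x$ spans a line of height at most
  $h(F(x))+(N-1)h(x)+\frac12\log(2N)$. By~\eqref{eq:subspaces}, the
  sum of these quantities is an upper bound for~$h(\cW)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
  Let $x_1<\cdots<x_N$ be the elements of~$S$, and put
  $N'=\lceil\max\{4d,H\}\rceil$. Then $N'\leq N$ and $N'\leq H+4d$.
  Let $q=\lfloor (N-1)/(N'-1)\rfloor$, so that $q\geq N/(2N')$. The
  lengths of the intervals
  \begin{displaymath}
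    \Zint{x_{1+j(N'-1)},\,x_{1+(j+1)(N'-1)}},\qquad 0\leq j<q,
  \end{displaymath}
  add up to at most $D\leq\eta N$. One of them therefore has length at
  most~$2\eta N'$, and it contains~$N'$ points of~$S$. We apply
  Theorem~\ref{thm:main} to these points, with $m=n=d$. Here
  $\lambda-1\leq 2\eta$, so
  $E\leq d\log 4+2\eta d\log(8\eta N')$. Moreover,
  \begin{displaymath}
    \frac{N'}{N'-2d}\leq 2,\qquad
    \frac{N'}{N'-2d}\,H=H+\frac{2dH}{N'-2d}\leq H+4d.
  \end{displaymath}
  The first bound follows, as $4+2\log 4<7$. If $H\geq 4$, then
  $z=\eta dH\geq 4$, so that $8\eta(H+4d)\leq 16z\leq z^3$ and
  $7\leq 6\log z$. This gives the second bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
  Put $K=4d+\#\Sigma$. Choose an interval of~$K$ integers with
  $2M\leq K$, and a subset~$S$ of~$4d$ elements avoiding~$\Sigma$. We
  can take $H=2cd\log K$. Since $e\lambda=eK/(4d)\leq K$, we have
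  $E\leq 4d\log K$. Theorem~\ref{thm:main} gives
  $h(F)\leq 2(H+E)+d\log K\leq(4c+9)d\log K$.
\end{proof}

\section{Fractions with values of small height}
\label{sec:sharp}

To prove Theorem~\ref{thm:sharp}, we specialize fractions depending on
a parameter~$T$, whose numerator and denominator acquire a large
common factor when we substitute $X=x\in S$.

\begin{lem}
  \label{lem:specialize}
  Let $\Phi=(P,Q)\in L[X,T]^2$ have degree $r\geq 1$ in~$T$. Assume
  that~$P$ and~$Q$ are coprime in~$L(T)[X]$, of degrees~$m$ and~$n$
  in~$X$, and that $\Phi(X,\tau)\neq(0,0)$ for all $\tau\in\Qbar$.
  Then, for integers $t\to+\infty$, the fraction $F_t=P(X,t)/Q(X,t)$
  eventually has exact type~$(m,n)$, and
  \begin{displaymath}
    h(F_t)=r\log t+O(1).
  \end{displaymath}
  If $x\in L$, and if $P(x,T)$ and $Q(x,T)$ have a common factor of
  degree~$a$, then $h(F_t(x))\leq(r-a)\log t+O(1)$.
\end{lem}

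\begin{proof}
  The leading coefficients and the resultant of~$P$ and~$Q$ with
  respect to~$X$ vanish at finitely many values of~$T$, which proves
  the first claim. The coefficients of~$P$ and~$Q$ are polynomials
  in~$T$ without common zero, of maximal degree~$r$. They define a
  morphism $\Proj^1\to\Proj^{m+n+1}$ of degree~$r$, and such a
  morphism multiplies heights by~$r$ up to~$O(1)$
  \cite[Thm.~B.2.5]{HS}. Finally,~$F_t(x)$ is either~$\infty$ or the
  value at~$t$ of a fixed fraction of degree at most~$r-a$,
  so~\eqref{eq:easy} applies.
\end{proof}

A family of degree~$1$ in~$T$ can have a common factor at any~$m+n$
prescribed points. We take~$r$ such families passing through the same
fraction, and deform their union into a single family of degree~$r$.
This is an explicit instance of the smoothing of combs of rational
curves, due to Koll\'ar, Miyaoka and Mori (see
\cite[\S II.7]{Kollar}); we give a direct proof.

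\begin{lem}
  \label{lem:glue}
  Let $G_0=(P_0,Q_0)$ be a pair of coprime polynomials in~$\Q[X]$ of
  degrees~$m,n$, with $s=m+n\geq 1$. Let $S\subset\Qbar$ be finite,
  let $r\geq 1$, and let $0\leq a_x\leq r$ be integers such that
  $\sum_{x\in S}a_x=rs$. Then there is a pair $\Phi\in\Qbar[X,T]^2$,
  whose components have degrees at most~$m$ and~$n$ in~$X$, such that:
  \begin{enumerate}
  \item $\Phi$ has degree~$r$ in~$T$, and the coefficient of~$T^r$
    is~$G_0$;
  \item $\Phi(X,\tau)\neq(0,0)$ for all $\tau\in\Qbar$;
  \item for each $x\in S$, the pair $\Phi(x,T)$ vanishes at~$a_x$ or
    more distinct values of~$T$.
  \end{enumerate}
\end{lem}

\begin{proof}
  We fix an embedding $\Qbar\subset\CC$, and first construct~$\Phi$
  over~$\CC$. List the elements of~$S$, repeating each~$x$
  consecutively~$a_x$ times, and distribute the entries of the list
  cyclically among~$r$ sets $I_1,\ldots,I_r$. As $a_x\leq r$,
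  each~$I_j$ consists of~$s$ distinct points, and each~$x$ belongs to
  exactly~$a_x$ of these sets.

  Let~$\cG$ be the space of pairs $G=(U,V)$ of complex polynomials
  with $\deg U\leq m$ and $\deg V\leq n$; it has dimension~$s+2$.
  Consider the linear maps
  \begin{displaymath}
    \varphi_j\colon\cG\times\CC^{I_j}\to(\CC^2)^{I_j},\qquad
    (G,u)\mapsto\bigl(G(x)+u_xG_0(x)\bigr)_{x\in I_j}.
  \end{displaymath}
  Since $G_0(x)\neq(0,0)$, projection to~$\cG$ identifies
  $\ker\varphi_j$ with the space of pairs~$(U,V)$ such that
  $UQ_0-VP_0$ vanishes on~$I_j$. The map $(U,V)\mapsto UQ_0-VP_0$ has
  kernel~$\CC G_0$, so it sends~$\cG$ onto the polynomials of degree
  at most~$s$. Those vanishing on~$I_j$ form a line. Thus
  $\dim\ker\varphi_j=2$, and~$\varphi_j$ is surjective. Choose
  $(G_j^0,u_j^0)\in\ker\varphi_j$ with $G_j^0\notin\CC G_0$.

  Now consider the following equations in unknowns
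  $(G_j,u_j)\in\cG\times\CC^{I_j}$, for $1\leq j\leq r$ and
  $x\in I_j$:
  \begin{equation}
    \label{eq:deform}
    G_j(x)+u_{j,x}G_0(x)
    +\eps u_{j,x}\sum_{\substack{1\leq l\leq r\\ l\neq j}}
    \frac{G_l(x)}{j-l+\eps u_{j,x}}=0.
  \end{equation}
  The left hand sides are holomorphic near $\eps=0$,
  $(G_j,u_j)=(G_j^0,u_j^0)$. At $\eps=0$ they reduce to the surjective
  linear map $\bigoplus_j\varphi_j$. By the implicit function theorem,
  the system has a solution for every small~$\eps$, which tends to
  $(G_j^0,u_j^0)_j$ as $\eps\to 0$. For small $\eps\neq 0$, put
  \begin{displaymath}
    \Phi=\Bigl(G_0+\eps\sum_{j=1}^r\frac{G_j}{T-j}\Bigr)
    \prod_{l=1}^r(T-l).
  \end{displaymath}
  Property~(1) is clear. For every~$j$ we have
  \begin{equation}
    \label{eq:near-j}
    \frac{\Phi}{\prod_{l\neq j}(T-l)}
    =(T-j)\Bigl(G_0+\eps\sum_{l\neq j}\frac{G_l}{T-l}\Bigr)+\eps G_j,
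  \end{equation}
  where~$l$ ranges in $\{1,\ldots,r\}$.

  If $x\in I_j$, the value of~\eqref{eq:near-j} at
  $(X,T)=(x,j+\eps u_{j,x})$ is~$\eps$ times the left hand side
  of~\eqref{eq:deform}, hence zero. For fixed~$x$ and small~$\eps$,
  these~$a_x$ values of~$T$ are distinct. This proves~(3).

  Let $\tau\in\CC$, and let~$j$ be a nearest element of
  $\{1,\ldots,r\}$, so that $\abs{\tau-l}\geq\frac12$ for $l\neq j$.
  At $T=\tau$, the right hand side of~\eqref{eq:near-j} has the form
  $(\tau-j)G_0'+\eps G_j$, where $G_0'=G_0+O(\eps)$ uniformly
  in~$\tau$. If~$\eps$ is small enough, independently of~$\tau$,
  then~$G_0'$ and~$G_j$ are linearly independent. As $\eps\neq 0$, we
  obtain $\Phi(X,\tau)\neq(0,0)$. This proves~(2) for all complex~$\tau$.

  Finally,~(2) amounts to a B\'ezout identity in~$\CC[T]$ between the
  coefficients of~$\Phi$ with respect to~$X$. Take as unknowns the
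  coefficients of~$\Phi$, those of the B\'ezout cofactors, the roots
  in~(3), and the inverses of the differences between roots attached
  to the same~$x$. Properties (1)--(3) then follow from a finite
  system of polynomial equations over~$\Qbar$ which has a complex
  solution. By the Nullstellensatz, it has a solution in~$\Qbar$.
\end{proof}

By~(1), the pair $t^{-r}\Phi(X,t)$ tends to~$G_0$ as $t\to\infty$.
Hence the components of~$\Phi$ have degrees exactly~$m$ and~$n$
in~$X$, and their resultant is nonzero: Lemma~\ref{lem:specialize}
applies to~$\Phi$. We deduce Theorem~\ref{thm:sharp}.

\begin{thm}
  \sharpstatement
\end{thm}

\begin{proof}
  Put $s=m+n$ and $\sigma=\sum_x(1-\theta_x)$, so that
  $0\leq\sigma\leq s$. We adjoin to~$S$ any~$s$ new points, and give
  each of them the value $\theta_x=\sigma/s$. This reduces us to the
  case where $\sum_x(1-\theta_x)=s$, that is, $\sum_x\theta_x=N-s$.

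  Let~$r$ be a common denominator of the~$\theta_x$, and put
  $a_x=r(1-\theta_x)$. Choose~$G_0$ as in Lemma~\ref{lem:glue},
  with~$Q_0$ nonvanishing on~$S$. Let~$\Phi$ be given by that lemma,
  and let~$L$ be generated by~$S$ and the coefficients of~$\Phi$. For
  large~$t$, the fractions~$F_t$ of Lemma~\ref{lem:specialize} have no
  poles in~$S$, their heights tend to infinity, and
  \begin{displaymath}
    h(F_t(x))\leq\theta_x\,h(F_t)+O(1)\qquad\text{for all }x\in S.
  \end{displaymath}
  On the other hand, Theorem~\ref{thm:algebraic} gives
  \begin{displaymath}
    \sum_{x\in S}h(F_t(x))\geq(N-s)\,h(F_t)-O(1)
    =\sum_{x\in S}\theta_x\,h(F_t)-O(1).
  \end{displaymath}
  So each of the upper bounds is an equality up to~$O(1)$.
\end{proof}

\section{Examples over the rationals}
\label{sec:examples}

When~$H$ bounds the average height of the values, the optimality
over~$\Q$ of the factor in Theorem~\ref{thm:main} is easy. Choose
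disjoint subsets $I,J\subset S$ with~$m$ and~$n$ elements, and let
\begin{displaymath}
  F_t=t\prod_{x\in I}(X-x)\Big/\prod_{x\in J}(X-x).
\end{displaymath}
Then $h(F_t)=\log t+O(1)$, while
$\sum_{x\in S}h(F_t(x))=(N-m-n)\log t+O(1)$.

In the rest of this section, $m=n=d$, and~$H$ bounds the height of
each value.

\begin{prop}
  \label{prop:explicit}
  Let $N>2d\geq 2$. In each of the following cases, there are
  fractions $F\in\Q(X)$ of degree~$d$ and arbitrarily large~$H$ such
  that $h(F(x))\leq H$ on~$S$ and $h(F)\geq\kappa H-O(1)$.
  \begin{enumerate}
  \item $N\geq 2d^2$ is a multiple of~$2d$, the set~$S$ is a suitable
    set of~$N$ integers, and $\kappa=N/(N-2d)$.
  \item $S$ consists of~$N$ consecutive integers, and
    $\kappa=1+2d/(N-1)$.
  \end{enumerate}
\end{prop}

\begin{proof}
  (1) Write $N=2d(d+s)$, and let $p_1,\ldots,p_s,q_1,\ldots,q_s$ be
  distinct odd primes. Put
  \begin{align*}
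    P&=\prod_{\alpha=0}^{d-1}(X-4^\alpha T)\prod_{j=1}^s(p_jT-1),\\
    Q&=\prod_{\beta=0}^{d-1}(TX-4^{d\beta})\prod_{j=1}^s(T-q_j).
  \end{align*}
  This pair satisfies the hypotheses of Lemma~\ref{lem:specialize},
  with $r=d+s$. Let~$S$ consist of the~$N$ distinct integers
  $\pm2^{\alpha+d\beta}$, $4^\alpha q_j$ and $4^{d\beta}p_j$. For
  these values of~$x$, the polynomials $P(x,T)$ and $Q(x,T)$ have the
  common root $T=4^{-\alpha}x$, $q_j$ and~$1/p_j$ respectively. The
  lemma gives the ratio $r/(r-1)=N/(N-2d)$.

  (2) A fixed translation of~$X$ changes~$h(F)$ by~$O(1)$, so we may
  take $S=\Zint{0,N-1}$. Write $(Y)_j=Y(Y+1)\cdots(Y+j-1)$, and put
  \begin{displaymath}
    P=(X+T)_d\,(T+\tfrac12)_{N+d-1},\qquad
    Q=(X+T+\tfrac12)_d\,(T)_{N+d-1}.
  \end{displaymath}
  Lemma~\ref{lem:specialize} applies with $r=N+2d-1$. For $x\in S$,
  both $P(x,T)$ and $Q(x,T)$ are divisible by
  $(x+T)_d\,(x+T+\frac12)_d$. This gives the ratio $(N+2d-1)/(N-1)$.
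\end{proof}

The next result covers the case $N=2d+1$. It also shows that the
term~$d\log 4$ in~\eqref{eq:consecutive} has the right order of
magnitude.

\begin{prop}
  \label{prop:minimal}
  Let $d\geq 1$ and $S=\Zint{0,2d}$. There are fractions $F\in\Q(X)$
  of degree~$d$ and arbitrarily large~$H$ such that $h(F(x))\leq H$
  on~$S$ and
  \begin{displaymath}
    h(F)\geq(2d+1)H+(d^2-1)\log 2-\log(d!).
  \end{displaymath}
\end{prop}

\begin{proof}
  Put $N=2d+1$. Given $y=(p_x,q_x)_{x\in S}$, consider the~$N$
  equations $q_xU(x)=p_xV(x)$, where~$U$ and~$V$ have degree at
  most~$d$ and are written in the basis
  $\binom X0,\ldots,\binom Xd$. There are $N+1$ unknowns, and the
  signed maximal minors of the system form a solution~$\Delta(y)$. Its
  coordinates are integral forms of degree~$N$ in~$y$, linear in each
  pair~$(p_x,q_x)$. If $(p_x:q_x)=(P(x):Q(x))$ on~$S$ for coprime
  polynomials~$P,Q$ of degree~$d$, then the system has rank~$N$ by
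  Lemma~\ref{lem:system}, so~$\Delta(y)$ is a nonzero multiple
  of~$(P,Q)$.

  We first show that the zero locus $Z\subset\Proj^{2N-1}$ of~$\Delta$
  has codimension at least~$2$. Apply Lemma~\ref{lem:glue} with $r=N$
  and $a_x=2d$. Removing a common factor of degree~$2d$ from each
  $\Phi(x,T)$ leaves a tuple~$y(T)$ of degree~$1$. By the previous
  paragraph, $\Delta(y(T))=c(T)\Phi$ for some nonzero $c\in\Qbar(T)$.
  Property~(2) of the lemma shows that~$c$ is a polynomial, and it is
  constant by comparison of degrees. Thus the projective line
  parametrized by~$y(T)$ avoids~$Z$, also at $T=\infty$. Hence~$Z$
  contains no hypersurface.

  Let~$\Delta_*$ be the coordinate of~$\Delta$ giving the coefficient
  of~$\binom Xd$ in~$V$. Suppose that $(p_x,q_x)=(0,1)$ on a set~$I$
  of $d+1$ points, and $(p_x,q_x)=(1,0)$ on $J=S\setminus I$. Then
  \begin{displaymath}
    \Delta_*(y)=\pm\det\Bigl(\tbinom xj\Bigr)_{x\in I,\,0\leq j\leq d}
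    \ \det\Bigl(\tbinom xj\Bigr)_{x\in J,\,0\leq j<d}.
  \end{displaymath}
  By Vandermonde's formula, such a determinant on $i+1$ points in
  arithmetic progression of step~$b$ equals~$b^{i(i+1)/2}$. Let~$y^0$
  correspond to $I=\Zint{d,2d}$, and let~$y^1$ correspond to
  $I=\{0,2,\ldots,2d\}$. Then $\abs{\Delta_*(y^0)}=1$ and
  $\abs{\Delta_*(y^1)}=2^{d^2}$.

  The lines joining~$y^0$ to~$Z$ lie in a proper closed subset
  of~$\Proj^{2N-1}$. Therefore, for~$z$ in a nonempty Zariski open
  set, the line through~$y^0$ and~$z$ avoids~$Z$, and~$\Delta(z)$ is a
  pair of coprime polynomials of degree~$d$. Choose such a
  $z\in\Z^{2N}$ whose direction is so close to that of~$y^1$ that
  $\abs{\Delta_*(z)}>2^{d^2-1}\abs{z}^N$, where~$\abs{z}$ is the
  maximum norm.

  The binary forms $\Delta(ay^0+bz)$ have no common zero in~$\Proj^1$.
  So there is an integer $\nu\geq 1$ such that they have no common
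  zero modulo any prime not dividing~$\nu$. Put $y=y^0+t\nu z$, for a
  large integer~$t$. Since $\Delta_*(y)\equiv\pm1\pmod\nu$, the
  coordinates of $\Delta(y)=(U,V)$ have no common prime factor.
  For~$t$ large,~$U$ and~$V$ are coprime of degree~$d$, and
  $\abs{\Delta_*(y)}\geq 2^{d^2-1}\abs{y}^N$.

  Let $F=U/V$ and $H=\log\abs{y}$. Then $F(x)=p_x/q_x$ has height at
  most~$H$ for $x\in S$. The polynomials $d!\,U$ and $d!\,V$ lie
  in~$\Z[X]$. A common divisor of their coefficients also divides
  their coordinates in the binomial basis, and hence divides~$d!$. As
  the leading coefficient of $d!\,V$ is~$\Delta_*(y)$, we conclude
  that $h(F)\geq\log\abs{\Delta_*(y)}-\log(d!)$.
\end{proof}

Lastly, the term~$d\log M$ in~\eqref{eq:consecutive} is attained on
every interval.

\begin{prop}
  Let $\Zint{A,B}$ contain $N>2d\geq 2$ integers, and put
  $M=\max\{\abs{A},\abs{B}\}$. There is a polynomial $F\in\Q[X]$ of
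  degree~$d$ whose values on~$\Zint{A,B}$ all have the same
  height~$H$, and such that
  \begin{displaymath}
    h(F)\geq\frac{N}{N-2d}\,(H-6d)+d\log M.
  \end{displaymath}
\end{prop}

\begin{proof}
  Changing~$X$ to~$-X$ if necessary, we may assume that $M=B$.
  Let~$\ell$ be the least common multiple of $1,\ldots,2N$. By
  Hanson's bound~\cite{Hanson}, we have $\ell<3^{2N}$. Put
  \begin{displaymath}
    F=\frac{\ell+1}{\ell}\binom{B+d-X}{d}
    =\frac{(\ell+1)\prod_{i=1}^d(B+i-X)}{\ell\,d!}.
  \end{displaymath}
  For $x\in\Zint{A,B}$, the integer $y=B+d-x$ lies in~$\Zint{d,2N}$.
  By Legendre's formula, every prime power dividing~$\binom yd$ is at
  most~$y$, so~$\binom yd$ divides~$\ell$. Hence~$F(x)$ has height
  $H=\log(\ell+1)\leq 3N$. The integers $\ell+1$ and $\ell\,d!$ are
  coprime, so the constant coefficient of the numerator gives
  $h(F)\geq H+d\log M$. Finally, $H\leq 3N$ is equivalent to
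  $H\geq\frac{N}{N-2d}(H-6d)$.
\end{proof}

\end{document}
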